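\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}

\begin{document}
\title{Equigeodesic spaces and a pairing of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A homogeneous manifold $G/H$ is called Finsler equigeodesic when every nonzero tangent vector is the initial velocity of a curve which is a homogeneous geodesic of all $G$-invariant Finsler metrics at once. M. Xu and J. Tan showed that, for compact semisimple $G$, these are exactly the spaces which are locally products of symmetric spaces of compact type and copies of $Spin(7)/G_2$ and $G_2/SU(3)$. Their proof runs through the list of strongly isotropy irreducible spaces. We give a short proof which uses no classification of homogeneous spaces or group actions. The equigeodesic property is equivalent to one condition on brackets. This condition pairs up the roots of $G$, and the two exceptional spheres appear directly from the root system. We also reprove the companion theorems on Riemannian equigeodesic spaces and on Berwald metrics.
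\end{abstract}

\maketitle

\section{Introduction}

A geodesic on a homogeneous manifold $G/H$ is {\it homogeneous} when it is an orbit of a one-parameter subgroup of $G$. Metrics with only homogeneous geodesics were studied by O. Kowalski and L. Vanhecke \cite{KV1991} in the Riemannian setting, and by Z. Yan and S. Deng \cite{YD2014} in the Finsler setting. N. Cohen, L. Grama and C.J.C. Negreiros \cite{CGN2011} considered curves which are homogeneous geodesics for all invariant metrics simultaneously. Such a curve is a {\it Riemannian} or {\it Finsler equigeodesic}, according to the class of metrics allowed. Following M. Xu and J. Tan \cite{XT2024}, we call $G/H$ {\it Riemannian} or {\it Finsler equigeodesic} if every nonzero tangent vector is the initial velocity of an equigeodesic of that type.

This paper gives short, self-contained proofs of the three theorems of \cite{XT2024}. The first concerns the Riemannian property. Here {\it quasi compact} means that $\Ad(G)$ is compact.
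\medskip

\noindent{\bf Theorem A}\quad
{\it Suppose that $G$ is connected, simply connected and quasi compact, that $H$ is connected, and that the action on $G/H$ is almost effective. Then $G/H$ is Riemannian equigeodesic exactly when $G=G_1\times\cdots\times G_m$ and $H=H_1\times\cdots\times H_m$, where for each $i$ either $(G_i,H_i)=(\R,\{0\})$, or $G_i$ is compact semisimple and $G_i/H_i$ is strongly isotropy irreducible.}
\medskip

The second is the main theorem. Neither $G$ nor $H$ is assumed connected in it.
\medskip

\noindent{\bf Theorem B}\quad
{\it Suppose that $G$ is compact semisimple and acts almost effectively on $G/H$. Then $G/H$ is Finsler equigeodesic exactly when it is locally a product whose factors are symmetric spaces of compact type, $Spin(7)/G_2$ or $G_2/SU(3)$.}
\medskip

The local product refers to Lie algebras: $\fg=\bigoplus\fg_i$ and $\fh=\bigoplus\fh_i$, where the $\fg_i$ are ideals and each $(\fg_i,\fh_i)$ is a symmetric pair, $(so(7),G_2)$ or $(G_2,su(3))$.

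The only earlier proof known to us is that of \cite{XT2024}. It tests a dimension inequality against J.A. Wolf's list of strongly isotropy irreducible spaces \cite{Wo1968}, a table with more than forty entries. Nine unwanted pairs survive. They are excluded by means of the classification of flag manifolds, a table of principal isotropy groups \cite{HH1970}, and explicit computations, including one in $E_7$. None of this is needed here. Beyond the standard criterion for geodesic vectors, we use only textbook facts about compact Lie algebras.

Our strategy is as follows. Let $\fm=\fh^\perp$. We first show that the Finsler equigeodesic property is equivalent to the condition
\begin{equation}\label{star}
x,y\in\fm,\quad [x,y]\in\fm\quad\Longrightarrow\quad [x,y]=0.\tag{$*$}
\end{equation}
In \cite{XT2024} an equivalent condition is obtained for generic $x$. A flow argument gives it for {\it every} $x$, so that it can be applied to root vectors and to vectors in a Cartan subalgebra. Condition \eqref{star} splits $(\fg,\fh)$ into irreducible pairs, and the only substantial case is that of a simple $\fg$. If $\fg$ and $\fh$ have equal rank, a non-symmetric pair contains a string of four roots, so $\fg=G_2$. If the ranks differ, \eqref{star} pairs up the roots of $\fg$ which lie outside the Cartan subalgebra of $\fh$. With one root length, a $2\times2$ trace shows that the pair is symmetric. With two root lengths, the pairing fits the extended Dynkin diagram only in type $B_3$.

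The criterion also yields the third theorem in a few lines.
\medskip

\noindent{\bf Theorem C}\quad
{\it Under the hypotheses of Theorem B, all $G$-invariant Finsler metrics on $G/H$ are Berwald exactly when $G/H$ is one of the local products listed there.}
\medskip

Several ideas below have earlier sources. From \cite{XT2024} we keep the reduction to irreducible pairs, the perturbation of the normal metric by an invariant cut-off function, and the use of such perturbations for Theorem C. Splitting results close to Lemma \ref{split} are in \cite{Be1995,Ni2017,XT2024}. Applying a bracket condition to root planes, and projecting roots to the Cartan subalgebra of $\fh$, are methods from the classification of positively curved homogeneous spaces \cite{Be1961,Wa1972,BB1976}. Our pairing imitates the diagram involution of an outer symmetric pair \cite[Chapter X]{He1978}, but it need not preserve root lengths. The group generated by the operators $T_x$ of Section \ref{sec4} is familiar from the skew-torsion holonomy theorem \cite{OR2012}. Finally, S. Deng \cite{De2010} studied related Berwald questions on the spaces with polar isotropy representation classified in \cite{KP2003}. No result of these research papers is assumed in our proofs.

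Section 2 fixes notation and lists the facts we quote. Section 3 contains the splitting lemma and Theorem A. Section 4 establishes \eqref{star} and reduces Theorem B to irreducible pairs, which are treated in Section 5. Section 6 deduces Theorem C.

\section{Preliminaries}

\subsection{Finsler metrics and Berwald metrics}
A {\it Minkowski norm} is a positively $1$-homogeneous function $F$ on a real vector space, smooth and positive away from $0$, such that $F^2$ has positive definite Hessian there. A {\it Finsler metric} is a family of Minkowski norms on the tangent spaces of a manifold, smooth away from the zero section. Its constant speed geodesics are the solutions of $\ddot c^i+2\mathrm{G}^i(c,\dot c)=0$. The {\it spray coefficients} $\mathrm{G}^i(x,y)$ are computed from $F^2$ and its derivatives at $(x,y)$. The metric is {\it Berwald} if they are quadratic polynomials in $y$, as they are for a Riemannian metric. See \cite{Sh2001}.

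\subsection{Invariant metrics and homogeneous geodesics}
Throughout, $\fg$ carries an $\Ad(G)$-invariant inner product $\langle\cdot,\cdot\rangle$, and $\fm=\fh^\perp$ is identified with the tangent space at $o=eH$. Subscripts $\fh$ and $\fm$ denote components in $\fg=\fh+\fm$. Invariant Finsler metrics correspond to $\Ad(H)$-invariant Minkowski norms on $\fm$, and we use one letter for both. The norm $F_0(u)=|u|$ gives the {\it normal metric}.

We quote the criterion for geodesic vectors \cite[Theorem 3.1 and Corollary 3.2]{La2007}, written in terms of the differential $dF_u$ of the norm at $u$.

\begin{lemma}\label{geod}
Let $F$ be an invariant Finsler metric and $u\in\fm\setminus\{0\}$. The curve $\exp(tu)\cdot o$ is a geodesic of $F$ if and only if $dF_u([x,u]_\fm)=0$ for all $x\in\fm$.
\end{lemma}

Since $\langle u,[x,u]\rangle=0$, the geodesics of $F_0$ are the curves $\exp(tu)\cdot o$ with $u\in\fm$ and their $G$-translates, and they are all homogeneous. Every equigeodesic is in particular a geodesic of $F_0$. So we obtain the following.

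\begin{lemma}\label{same}
$G/H$ is Finsler (respectively Riemannian) equigeodesic if and only if every invariant Finsler (respectively Riemannian) metric has the same parametrized geodesics as $F_0$.
\end{lemma}

\subsection{Root systems}\label{roots}
Let $\fg$ be compact semisimple with Cartan subalgebra $\ft$. We regard roots as vectors in $\ft$, so that $[z,e_\alpha]=\mathrm{i}\langle\alpha,z\rangle e_\alpha$ for $z\in\ft$. The root vectors $e_\alpha\in\fg_\C$ are taken orthonormal for the Hermitian extension of $\langle\cdot,\cdot\rangle$. Recall the following facts \cite{Bo2002,He1978}.
\begin{enumerate}
\item Two distinct roots with positive inner product differ by a root. Distinct simple roots have inner product $\le0$. If $\alpha+\beta$ is a root, then $[e_\alpha,e_\beta]\neq0$.
\item If $\fg$ is simple and a root string has four members, then $\fg=G_2$ and the ends of the string are long.
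\item If $\fg$ is simple and $v$ lies in the open positive chamber, then the highest root $\theta$ is the only root maximizing $\langle\cdot,v\rangle$.
\item The extended Dynkin diagram has nodes $\alpha_0=-\theta,\alpha_1,\dots,\alpha_n$, two distinct nodes being joined when they are not orthogonal. The types with two root lengths are $B_n$ $(n\ge3)$, $C_n$ $(n\ge2)$, $F_4$ and $G_2$. In the last three the diagram is a path with $\alpha_0$ at one end. In $B_n$ it is the path $\alpha_1,\dots,\alpha_n$ with $\alpha_0$ joined to $\alpha_2$.
\end{enumerate}

\section{Riemannian equigeodesic spaces}

\subsection{A splitting lemma}
We call $(\fg,\fh)$ {\it effective} if $\fh$ contains no nonzero ideal of $\fg$. This is the meaning of an almost effective action. We call it {\it irreducible} if $\fm$ is an irreducible $\fh$-module, that is, if $G/H$ is strongly isotropy irreducible. In that case every subalgebra strictly containing $\fh$ equals $\fg$.

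For any pair, fix an orthogonal decomposition $\fm=\fm_1+\cdots+\fm_m$ into irreducible $\fh$-modules. For $i\ne j$ we have $\langle\fh,[\fm_i,\fm_j]\rangle=\langle[\fh,\fm_i],\fm_j\rangle=0$, so
\begin{equation}\label{mij}
[\fm_i,\fm_j]\subset\fm\qquad(i\neq j).
\end{equation}

\begin{lemma}\label{split}
Let $(\fg,\fh)$ be effective, with $[\fm_i,\fm_j]=0$ for $i\ne j$. Then $(\fg,\fh)$ is an orthogonal direct sum of effective irreducible pairs $(\fg_i,\fh_i)$ with $\fg_i=\fh_i+\fm_i$. Each $\fg_i$ is semisimple unless $(\fg_i,\fh_i)=(\R,0)$.
\end{lemma}

\begin{proof}
Let $\fg_i$ be the subalgebra generated by $\fm_i$. It is normalized by $\fh$ and $\fm_i$, and it commutes with $\fg_j$ for $j\neq i$, so it is an ideal. As $\fg_i=\fm_i+[\fg_i,\fg_i]$ and $[\fg_i,\fg_i]\perp\fg_j$, these ideals are mutually orthogonal. The orthogonal complement of their sum is an ideal inside $\fh$, hence zero. Put $\fh_i=\fg_i\cap\fm_i^\perp$. Then $\fh=\bigoplus\fh_i$, and $\fh$ acts on $\fm_i$ through $\fh_i$. So $(\fg_i,\fh_i)$ is effective and irreducible.

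If $z\ne0$ is central in $\fg_i$, then $z\notin\fh_i$, so the subalgebra $\fh_i+\R z$ equals $\fg_i$. Then $\fh_i$ is an ideal, hence zero, and $\fg_i=\R z$.
\end{proof}

\subsection{Proof of Theorem A}
An invariant Riemannian metric has the form $\langle\Lambda\cdot,\cdot\rangle$, with $\Lambda$ a symmetric, positive definite, $\Ad(H)$-equivariant operator on $\fm$. By Lemmas \ref{geod} and \ref{same}, $G/H$ is Riemannian equigeodesic if and only if $[\Lambda u,u]_\fm=0$ for all such $\Lambda$ and all $u\in\fm$.

Assume this holds. Since $H$ is connected, we may take $\Lambda=2$ on $\fm_i$ and $\Lambda=1$ on the other summands. For $u=u_i+u_j$ with $u_i\in\fm_i$, $u_j\in\fm_j$ and $j\ne i$, we get $[u_i,u_j]_\fm=0$. By \eqref{mij}, $[\fm_i,\fm_j]=0$, and Lemma \ref{split} applies. The splitting integrates to $G$ and $H$, because $G$ is simply connected and $H$ is connected. The semisimple factors of $G$ are compact by Weyl's theorem.

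Conversely, take a product as in the theorem, with an inner product making the factors orthogonal. On a semisimple factor $[\fh_i,\fm_i]\neq0$, since otherwise $\fm_i$ would be a central line. Hence $\fm_i=[\fh_i,\fm]$. So $\Lambda$ preserves $\fm_i$, and is scalar on it by irreducibility. Being symmetric, $\Lambda$ also preserves the sum of the factors $\R$, which is central. Therefore $[\Lambda u,u]=0$.\qed

\section{Finsler equigeodesic spaces}\label{sec4}

\subsection{A criterion}
For $x\in\fm$, define a skew-symmetric operator $T_x$ on $\fm$ by $T_xu=[x,u]_\fm$. Lemma \ref{geod} says that an invariant metric $F$ has the same geodesics as $F_0$ exactly when the norm $F$ is invariant under all the flows $e^{tT_x}$.

\begin{theorem}\label{criterion}
For compact $G$, the following are equivalent:
\begin{enumerate}
\item $G/H$ is Finsler equigeodesic;
\item every invariant Finsler metric which agrees with $F_0$ on some nonempty open subset of $\fm$ has the same geodesics as $F_0$;
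\item $[\fm,u]_\fm\subset[\fh,u]$ for every $u\in\fm$;
\item condition \eqref{star} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from Lemma \ref{same}.

(2)$\Rightarrow$(3). Let $u\in\fm$ be a unit vector, and suppose that some $w=e^{tT_x}u$ lies outside the compact orbit $\Ad(H)u$. Average over $H$ a nonnegative bump function at $w$ whose support misses that orbit. This gives a smooth invariant function $f$ on the unit sphere, with $f=0$ near $u$ and $f(w)>0$. For small $\epsilon>0$,
\[
F(y)=|y|\bigl(1+\epsilon f(y/|y|)\bigr)
\]
is an invariant Minkowski norm, and it agrees with $F_0$ near $u$. By (2) it is invariant under $e^{tT_x}$, which contradicts $F(w)>F(u)$. Thus the whole curve $e^{tT_x}u$ lies in the submanifold $\Ad(H)u$. Its initial velocity $[x,u]_\fm$ therefore lies in the tangent space $[\fh,u]$.

(3)$\Rightarrow$(1). For an invariant norm $F$, the differential $dF_u$ vanishes on $[\fh,u]$. Now apply Lemmas \ref{geod} and \ref{same}.

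(3)$\Leftrightarrow$(4). Let $y\in\fm$. Since $\langle[z,u],y\rangle=\langle z,[u,y]\rangle$, we have
\[
y\perp[\fh,u]\iff[u,y]\in\fm,\qquad\qquad y\perp[\fm,u]_\fm\iff[u,y]\in\fh.
\]
So (3) says that $[u,y]\in\fm$ implies $[u,y]\in\fh$, which is \eqref{star}.
\end{proof}

\subsection{Proof of Theorem B}
Take $\langle\cdot,\cdot\rangle$ to be minus the Killing form. By Theorem \ref{criterion}, it suffices to determine the effective pairs which satisfy \eqref{star}.

{\bf Step 1}. Assume \eqref{star}. By \eqref{mij}, $[\fm_i,\fm_j]=0$ for $i\neq j$. Lemma \ref{split} splits $(\fg,\fh)$ into effective irreducible pairs, and each of them inherits \eqref{star}.

{\bf Step 2}. By Theorem \ref{irred} below, each of these pairs is symmetric, $(so(7),G_2)$ or $(G_2,su(3))$.

{\bf Step 3}. Conversely, \eqref{star} passes to direct sums, so we only check the factors. A symmetric pair satisfies it because $[\fm,\fm]\subset\fh$. The isotropy representations of the two other pairs are those of $G_2$ on $\R^7$ and of $SU(3)$ on $\C^3$, which are transitive on the unit sphere. For them $[\fh,u]=\fm\cap u^\perp\supset[\fm,u]_\fm$ when $u\neq0$, which is (3) of Theorem \ref{criterion}.\qed

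\section{Strongly isotropy irreducible pairs}

It remains to prove the following statement about Lie algebras.

\begin{theorem}\label{irred}
Let $\fg$ be compact semisimple, and let $(\fg,\fh)$ be an effective irreducible pair satisfying \eqref{star}. Then it is a symmetric pair, $(G_2,su(3))$ or $(so(7),G_2)$.
\end{theorem}

We prepare the proof with two lemmas. Let $\fs$ be a Cartan subalgebra of $\fh$, and let $\fa$ be its centralizer in $\fm$. The centralizer of $\fs$ in $\fg$ is then $\ft=\fs+\fa$. The space $[\fa,\fa]$ lies in $\ft$ and is orthogonal to $\fs$. So it lies in $\fm$, and it vanishes by \eqref{star}. Hence $\ft$ is a Cartan subalgebra of $\fg$.

Let $\pi:\ft\to\fs$ be the orthogonal projection. Since the centralizer of $\fs$ is $\ft$, we have $\pi\alpha\neq0$ for every root $\alpha$ of $\fg$. For $\lambda\in\fs\setminus\{0\}$, the corresponding weight space of $\fs$ in $\fg_\C$ is
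\[
V_\lambda=\sum_{\pi\beta=\lambda}\C e_\beta=\fh_\lambda\oplus\fm_\lambda,
\]
where $\fh_\lambda=V_\lambda\cap\fh_\C$ and $\fm_\lambda=V_\lambda\cap\fm_\C$. Note that $\dim\fh_\lambda\le1$, with equality when $\lambda$ is a root of $\fh$. For $b\in\fa$, the operator $\ad\,b$ preserves $V_\lambda$ and maps $\fh_\lambda$ into $\fm_\lambda$.

\begin{lemma}\label{pair}
Let $\alpha\notin\fs$ be a root and $\lambda=\pi\alpha$. Then $\dim\fh_\lambda=\dim\fm_\lambda=1$, so exactly one other root $\alpha'$ projects to $\lambda$. Moreover $\alpha'\notin\fs$, and $\lambda$ is an interior point of the segment from $\alpha$ to $\alpha'$.
\end{lemma}

\begin{proof}
If $\lambda$ were a root of $\fg$, then $\langle\alpha,\lambda\rangle=|\lambda|^2>0$ would make $\alpha-\lambda$ a root with zero projection. So all roots projecting to $\lambda$ lie outside $\fs$, and $\ad\,a$ is invertible on $V_\lambda$ for generic $a\in\fa$. In particular $\ad\,a:\fh_\lambda\to\fm_\lambda$ is injective.

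In the other direction, let $y\in\fm_\lambda$ satisfy $[a,y]_\fh=0$. Applying \eqref{star} to $a$ and the real and imaginary parts of $y$ gives $[a,y]=0$, so $y=0$. Thus $\fm_\lambda$ also injects into $\fh_\lambda$. Since $V_\lambda\ne0$, both have dimension one.

Let $e=ce_\alpha+c'e_{\alpha'}$ be a unit vector in $\fh_\lambda$, and put $\mu=|c|^2\alpha+|c'|^2\alpha'$. For $b\in\fa$, the Hermitian product of $[b,e]\in\fm_\lambda$ with $e$ is zero, and it equals $\mathrm{i}\langle\mu,b\rangle$. Hence $\mu\in\fs$, and $\mu=\pi\mu=\lambda$. Both coefficients are positive because $\alpha,\alpha'\notin\fs$.
\end{proof}

Put $\alpha'=\alpha$ for the roots in $\fs$. Then $\alpha\mapsto\alpha'$ is an involution on the roots, whose fixed points are the roots in $\fs$. In every case $\pi\alpha=\pi\alpha'$ is a combination of $\alpha$ and $\alpha'$ with positive coefficients. Choose $v\in\fs$ orthogonal to no root, and use it to define positive and simple roots. Note that $\langle\alpha',v\rangle=\langle\alpha,v\rangle$.

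\begin{lemma}\label{simple}
If $\alpha$ is a simple root, so is $\alpha'$.
\end{lemma}

\begin{proof}
Take a counterexample $\alpha$ with $\langle\alpha,v\rangle$ minimal. Then $\alpha'=\beta_1+\cdots+\beta_k$ is a sum of $k\ge2$ simple roots, and $\langle\beta_j',v\rangle=\langle\beta_j,v\rangle<\langle\alpha,v\rangle$. By minimality, $\beta_j$ and $\beta_j'$ are simple roots different from $\alpha$. Both have inner product $\le0$ with $\alpha$, and hence so does $\pi\beta_j$. This gives the contradiction
\[
0<|\pi\alpha|^2=\langle\alpha,\pi\alpha'\rangle=\sum_j\langle\alpha,\pi\beta_j\rangle\le0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{irred}]
There are four cases.
\smallskip

{\bf Case 1}: $\fg$ is not simple.

Write $\fg=\fk_1\oplus\fk_2$ with nonzero ideals. By effectiveness and irreducibility, $\fh+\fk_1=\fh+\fk_2=\fg$. The subspace $\fh\cap\fk_1$ is normalized by $\fh$ and $\fk_2$, so it is an ideal of $\fg$, and hence zero. Likewise $\fh\cap\fk_2=0$. Thus $\fh$ is the graph of an isomorphism $\fk_1\to\fk_2$, and the pair is symmetric.
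\smallskip

{\bf Case 2}: $\fg$ is simple and $\fa=0$.

Here $\ft\subset\fh$, so each root belongs either to $\fh$ or to $\fm$. If the pair is not symmetric, there are roots $\alpha,\beta$ such that $\alpha$, $\beta$ and $\alpha+\beta$ all belong to $\fm$. The bracket of $e_\alpha+\overline{e_\alpha}$ and $e_\beta+\overline{e_\beta}$ is nonzero, and it involves only the roots $\pm\alpha\pm\beta$. By \eqref{star} it does not lie in $\fm$, so $\alpha-\beta$ is a root of $\fh$.

The same argument applies to $(\alpha+\beta,-\alpha)$ and to $(\alpha+\beta,-\beta)$ in place of $(\alpha,\beta)$. It shows that $2\alpha+\beta$ and $\alpha+2\beta$ are roots of $\fh$. Now $\beta-\alpha,\ \beta,\ \beta+\alpha,\ \beta+2\alpha$ is a string of four roots, so $\fg=G_2$. We have found all twelve roots, and those of $\fh$ are the six long ones. The pair is $(G_2,su(3))$.
\smallskip

{\bf Case 3}: $\fg$ is simple, $\fa\neq0$, and all roots have the same length.

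Let $b\in\fa$, let $\alpha\notin\fs$ be a root, and put $\lambda=\pi\alpha$. By Lemma \ref{pair}, $\alpha-\lambda$ and $\alpha'-\lambda$ point in opposite directions. They have equal length because $|\alpha|=|\alpha'|$, so $\alpha+\alpha'=2\lambda$. The trace of $\ad\,b$ on $V_\lambda$ is therefore $\mathrm{i}\langle\alpha+\alpha',b\rangle=0$. In the $2\times2$ matrix of $\ad\,b$ on $\fh_\lambda\oplus\fm_\lambda$, the first diagonal entry is zero. So the second is zero too, that is, $[b,\fm_\lambda]\subset\fh_\lambda$.

The other weight spaces of $\fs$ are $\ft_\C$ and the lines $\C e_\beta$ with $\beta\in\fs$, and $\ad\,b$ vanishes on them. Hence $[\fa,\fm]\subset\fh$. The $\fh$-submodule $\{x\in\fm\mid[x,\fm]\subset\fh\}$ thus contains $\fa\neq0$, so it equals $\fm$. The pair is symmetric.
\smallskip

{\bf Case 4}: $\fg$ is simple, $\fa\ne0$, and there are two root lengths.

Since $\langle\theta',v\rangle=\langle\theta,v\rangle$, the highest root is fixed by the involution. By Lemma \ref{simple}, the involution permutes the nodes of the extended Dynkin diagram and fixes $\alpha_0$. It does not fix all nodes, because $\fs\neq\ft$. A fixed node $\beta$ lies in $\fs$, so $\langle\beta,\gamma\rangle=\langle\beta,\gamma'\rangle$ for each node $\gamma$. In other words, {\it the involution permutes the neighbours of every fixed node}.

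If the diagram were a path starting at $\alpha_0$, its nodes would be fixed one after another. So $\fg$ has type $B_n$ with $n\ge3$, and $\alpha_2$ is fixed. If $\alpha_1$ and $\alpha_3$ were fixed, again all nodes would be. Hence $\alpha_1'=\alpha_3$, and $\alpha_1-\alpha_3\in\fa$. If $n\ge4$, then $\alpha_4'\in\{\alpha_4,\dots,\alpha_n\}$. As $\pi\alpha_4$ is a positive combination of $\alpha_4$ and $\alpha_4'$, we get
\[
\langle\pi\alpha_4,\alpha_1\rangle=0>\langle\pi\alpha_4,\alpha_3\rangle,
\]
contrary to $\alpha_1-\alpha_3\perp\fs$. So $n=3$ and $\fg=so(7)$.

It remains to identify $\fh$. Since $\alpha_0,\alpha_2\in\fs$, its rank is two, and in the usual coordinates $\fa$ is spanned by $\alpha_1-\alpha_3=\varepsilon_1-\varepsilon_2-\varepsilon_3$. The short roots $\pm\varepsilon_i$ lie outside $\fs$. Their projections form a regular hexagon, and they are roots of $\fh$ by Lemma \ref{pair}. So $\fh$ is $su(3)$ or $G_2$. These six vectors are also the nonzero weights of $\fh$ on $\C^7$. If $\fh$ were $su(3)$, then $\C^7$ would have the highest root as a highest weight, and would contain the $8$-dimensional adjoint representation. Hence $\fh=G_2$. It acts on $\R^7$ by its unique nontrivial $7$-dimensional representation, so the pair is the standard $(so(7),G_2)$.
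\end{proof}

\begin{remark}
Theorem \ref{criterion} and Lemma \ref{split} do not require semisimplicity. For any compact $G$, the same proof gives Theorem B with the centre of $\fg$ as one more factor, in which the isotropy algebra is zero.
\end{remark}

\section{Spaces whose invariant Finsler metrics are all Berwald}

Theorem C follows by combining Theorem B with the next statement, which is also due to \cite{XT2024}.

\begin{theorem}
For compact $G$, the space $G/H$ is Finsler equigeodesic if and only if all its invariant Finsler metrics are Berwald.
\end{theorem}

\begin{proof}
If $G/H$ is Finsler equigeodesic, then by Lemma \ref{same} every invariant metric has the spray coefficients of the Riemannian metric $F_0$. So it is Berwald.

Conversely, we verify (2) of Theorem \ref{criterion}. Let the invariant metric $F$ agree with $F_0$ on a nonempty open set $U\subset\fm\setminus\{0\}$. The two metrics then agree on the open subset $G\cdot U$ of $T(G/H)$, and so do their spray coefficients. This subset meets every tangent space, and both sets of coefficients are quadratic polynomials on each tangent space. They therefore agree everywhere, so $F$ and $F_0$ have the same geodesics.
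\end{proof}

\end{document}
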